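\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\dl}{\operatorname{dl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\epsilon}
\newcommand{\noin}{\noindent}

\begin{document}
\title[Derived length and products of classes]{Derived length and the product of a conjugacy class with its inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fC$ be a conjugacy class of a finite solvable group $G$. We prove that the derived length of $G/C_G(\fC)$ is at most an absolute constant times the number of conjugacy classes in $\fC\fC^{-1}$. This confirms a conjecture of Adan-Bante, who proved it for supersolvable groups. The main step bounds the derived length of an irreducible solvable linear group by the number of orbits that meet the differences $gv-v$ of a single nonzero vector $v$. The proof averages invariant functions over random commutators.
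\end{abstract}
\maketitle

\section*{Introduction}
Products of characters and products of conjugacy classes of a finite group often obey parallel laws. This paper deals with one such law for solvable groups.

For an irreducible character $\chi$ of a solvable group $G$, Adan-Bante \cite{ab1} bounded the derived length $\dl(G/\ker\chi)$ linearly by the number of distinct irreducible constituents of $\chi\overline\chi$. Her proof rests on Keller's theorem \cite{ke} on the orbits of solvable linear groups.

For a conjugacy class $\fC$, the part of $\ker\chi$ is played by $C_G(\fC)$ and that of $\chi\overline\chi$ by $\fC\fC^{-1}$. Write $\eta(X)$ for the number of classes of $G$ that meet a subset $X$. In \cite{ab2} she proved
$$\dl(G/C_G(\fC))\le 2\eta(\fC\fC^{-1})-1$$
for supersolvable $G$, and conjectured a linear bound for all solvable groups. The conjecture is repeated in \cite{ab3}. To our knowledge the supersolvable case is the best earlier result.

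We prove the conjecture. Keller's theorem counts all the orbits on a module, whereas $\fC\fC^{-1}$ may see only the differences $gv-v$ of one vector. These can fill a tiny part of the module, and inequivalent pairs of vectors can have the same difference. Most of the work goes into recovering enough of a pair from its difference.

All groups below are finite and act on the left. We write $\dl(N^W)$ for the derived length of the group that $N$ induces on $W$. Logarithms are to base $2$. Constants implied by $O(\cdot)$ are absolute, and we do not compute them. The paper is arranged as follows.

\bigskip
In \S1 we attach families of idempotents to a solvable linear group of large derived length. They lead to a version of Delsarte's bounds for codes with few distances \cite{de}.

\bigskip
In \S2 we fix a solvable group $G$, a faithful irreducible module $V$ over $\overline\F_p$, a normal subgroup $K$ and a vector $v\ne0$. We let $\eta$ be the number of $G$-orbits that meet $\{kv-v:k\in K\}$, and prove:

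\medskip\noin{\bf Theorem \ref{minimal}}: If $A$ is a minimal normal subgroup of $G$, then $\dl(K^A)=O(\eta)$.

\bigskip
In \S3 we treat the other abelian normal subgroups, and then normal subgroups of class two. The outcome is:

\medskip\noin{\bf Theorem \ref{linear}}: $\dl(K)=O(\eta)$.

\bigskip
In \S4 we return to conjugacy classes. The main result of the paper is:

\medskip\noin{\bf Theorem \ref{main}}: There is an absolute constant $c$ such that, for every solvable group $G$, every normal subgroup $K$ and every class $\fC=a^G$,
$$\dl(K/C_K(\fC))\le c\,\eta(\{kak^{-1}a^{-1}:k\in K\}).$$
In particular $\dl(G/C_G(\fC))\le c\,\eta(\fC\fC^{-1})$.

\medskip
Example \ref{sharp} shows that linear growth is best possible.

\section{Idempotents attached to solvable linear groups}
We recall three known facts.

\smallskip\noin(F1) A solvable permutation group of degree $n$ has derived length at most $\frac52\log_3n$ \cite{di}.

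\smallskip\noin(F2) A solvable group acting faithfully and completely reducibly on a finite module $M$ has order at most $|M|^{9/4}$. A solvable primitive permutation group of degree $n$ has order at most $n^{13/4}$ \cite{pa,wo}.

\smallskip\noin(F3) Let $H_1$ be a solvable primitive linear group on a finite vector space $M_1$. There are integers $q\ge2$, $e\ge1$ and normal subgroups $U\le C$, with $U$ and $H_1/C$ cyclic of order at most $q$, such that $|C:U|\le e^7$ and $|M_1|\ge q^e$. This is the standard structure theorem (see \cite[Cor.\ 1.10]{mw}, \cite[Th.\ 2.2]{ya}) combined with (F2).

\medskip
In this section $G$ is solvable, $r$ is a prime, $W$ is an irreducible $\F_rG$-module and $N\trianglelefteq G$. Set
$$\nu=2^{\dl(N^W)/50}.$$
We assume $\nu\ge\nu_0$, an absolute constant large enough for all numerical inequalities below.

Let $\Lambda$ be the image of $\F_rN$ in $\End(W)$. By Clifford's theorem it is a product of simple algebras $\Lambda_j$, permuted transitively by $G$. Write $\Lambda_1=\End_F(M_0)$, with $F$ a finite field, and fix $g_j\in G$ carrying $\Lambda_1$ to $\Lambda_j$. The {\it relative rank} of an idempotent $\eps\in\Lambda_1$ is $\rho=\dim\eps M_0/\dim M_0$. We put $\tilde\eps=\sum_jg_j\eps g_j^{-1}$.

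Here {\it module} means nonzero finite $\Lambda$-module. Thus $|\tilde\eps M|=|M|^\rho$ for every module $M$. The {\it type} of a vector is the $G$-orbit of its annihilator in $\Lambda$. A {\it nonzero type} is the type of a nonzero vector. The {\it spectrum} of a complex function on a finite abelian group is the support of its Fourier transform.

\begin{lemma}\label{cases}
We have $\dim_FM_0\ge\nu^2$, and one of the following holds.

\smallskip\noin{\rm(a)} There is a $G$-invariant complete set of orthogonal idempotents of $\Lambda$, with $n\ge\nu^2$ in each $\Lambda_j$, permuted transitively by $G$.

\smallskip\noin{\rm(b)} The stabilizer of $\Lambda_1$ in $G$ induces on it a group of order at most $|M_0|^{1/\nu}$.
\end{lemma}
\begin{proof}
Let $H$ consist of the semilinear maps of $M_0$ that induce on $\Lambda_1$ an automorphism coming from $G$. By the Skolem--Noether theorem, $H/F^\times$ is the group in (b). So $H$ is solvable. It contains the image of $N$, hence is irreducible over $\F_r$, and $\dl(H)\ge50\log\nu$.

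Let $M_0=M_1\oplus\dots\oplus M_n$ be a decomposition permuted by $H$, with $n$ maximal. The stabilizer of $M_1$ is primitive on $M_1$. Each $M_i$ is an $F$-subspace: for $x\in M_i$ and $c\in F$, each of $x$, $cx$, $x+cx$ lies in a summand, which forces $cx\in M_i$. If $n\ge\nu^2$, the projections and their conjugates give (a).

Otherwise (F1) and (F3) give $50\log\nu\le2+7\log e+2\log n$, so $e\ge\nu^6$. Then
$$|H|\le(q^2e^7n)^n\le|M_0|^{1/(2\nu^2)}.$$
This gives (b), and $\dim_FM_0\ge\nu^2$ because $|F|\le|H|^2$.
\end{proof}

In particular $|M|\ge r^{\nu^2}$ for every module $M$. In case (a) we call the given idempotents {\it coordinates}. The {\it weight} $z(x)$ is the number of coordinates that do not kill $x$. It depends only on the type of $x$.

\begin{lemma}\label{random}
In case {\rm(b)}, let $\cT$ be a set of at most $r^\nu$ nonzero types. Let $\eps\in\Lambda_1$ be a uniformly random idempotent of a given relative rank $\rho\ge3/\nu$. With probability at least $1-2^{-\nu}$, $\tilde\eps$ kills no vector whose type is in $\cT$.
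\end{lemma}
\begin{proof}
Represent each type by a left ideal $I$ not containing $\Lambda_1$. If $\tilde\eps$ lies in a conjugate of $I$, then $\eps$ lies in a conjugate of $I\cap\Lambda_1$ under the stabilizer of $\Lambda_1$. A proper left ideal of $\Lambda_1$ kills a nonzero vector of $M_0$, so it contains $\eps$ with probability at most $|M_0|^{-\rho}$. The total failure probability is at most $r^\nu|M_0|^{1/\nu-3/\nu}\le2^{-\nu}$.
\end{proof}

The next lemma adapts Delsarte's polynomial method \cite{de}.

\begin{lemma}\label{delsarte}
Let $M$ be a module and $\cT$ a set of nonzero types. In case {\rm(a)} put $\alpha=d/\nu$, where $d$ is the number of weights of these types. In case {\rm(b)} assume $|\cT|\le r^\nu$ and put $\alpha=4/\nu$.

\smallskip\noin{\rm(i)} If all nonzero differences of elements of $S\subseteq M$ have types in $\cT$, then $|S|\le|M|^\alpha$.

\smallskip\noin{\rm(ii)} Let $\phi\ne0$ be a nonnegative function on the dual group of $M$. If all nonzero vectors in its spectrum have types in $\cT$, then its support has at least $|M|^{1-\alpha}$ points.
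\end{lemma}
\begin{proof}
We find a function $f$ on $M$ with $f(0)\ne0$ that vanishes on the types in $\cT$ and has spectrum of size at most $|M|^\alpha$.

In case (a), take $f=\prod(z-z_i)$ over the $d$ weights. If $k$ simple factors act nontrivially on $M$, then $|M|\ge2^{kn}$. So each $z-z_i$ has spectrum of size at most $kn|M|^{1/n}\le|M|^{1/\nu}$. In case (b), take the indicator of $\ker\tilde\eps$, with $\eps$ given by Lemma \ref{random} and $3/\nu\le\rho\le4/\nu$.

For (i), the matrix $(f(x-y))_{x,y\in S}$ is nonsingular and has rank at most $|M|^\alpha$. For (ii), $f\hat\phi$ is supported exactly at $0$. So the convolution of $\phi$ with the Fourier transform of $f$ is a nonzero constant, and the two supports add up to the whole group.
\end{proof}

Put $\rho_i=100^i\nu^{-1/2}$, and let $s$ be largest with $\rho_s\le1/100$. Then $s\le\log\nu$ and $\dl(N^W)=O(s)$.

\begin{lemma}\label{scales}
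There are nonempty $G$-invariant sets $\mathcal E_1,\dots,\mathcal E_s$ of idempotents of $\Lambda$ such that, on every module $M$, the set $\mathcal E_i$ induces at most $|M|^{1/\nu}$ maps, and $|M|^{\rho_i/2}\le|\eps M|\le|M|^{\rho_i}$ for $\eps\in\mathcal E_i$.
\end{lemma}
\begin{proof}
It suffices to find an idempotent of $\Lambda_1$ of relative rank in $[\rho_i/2,\rho_i]$ with at most $|M_0|^{1/\nu}$ conjugates in $\Lambda_1$. Then $\mathcal E_i$ consists of the idempotents all of whose components are conjugates of it.

In case (b) any idempotent of suitable rank will do. In case (a), take a maximal chain of invariant partitions of the $n$ coordinates in $\Lambda_1$. Two consecutive partitions have block sizes $b\le\rho_in<b'$. Add up the coordinates in $\lfloor\rho_in/b\rfloor$ small blocks inside one large block. The stabilizer of the large block is primitive on its small blocks. By (F2) the sum has at most $n^5\le|M_0|^{1/\nu}$ conjugates in $\Lambda_1$.
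\end{proof}

For a module $M$ let $X_0=\{0\}$, and let $X_i$ be the union of the subspaces $\eps M$ with $\eps\in\mathcal E_1\cup\dots\cup\mathcal E_i$. We call $Y_i=X_i\setminus X_{i-1}$ the $i$-th {\it shell}. Whether a vector lies in $Y_i$ depends only on its type. Moreover,
\begin{equation}\label{sizes}
|X_i|\le|M|^{3\rho_i},\qquad |M|^{\rho_0}\ge r^\nu.
\end{equation}
Finally, since $s!\,2^{1-\nu}<5^{-s}$, we have:

\medskip\noin$(*)$ A square matrix of size at most $s$ with entries in $[0,1]$ is nonsingular if its diagonal entries are at least $1/5$ and its entries above the diagonal are at most $2^{1-\nu}$.

\section{Differences of vectors and minimal normal subgroups}
In this section and the next, $G$ is solvable, $V$ is a faithful irreducible $\overline\F_pG$-module, $K\trianglelefteq G$ and $0\ne v\in V$. We denote by $\eta$ the number of $G$-orbits that meet $\{kv-v:k\in K\}$.

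A {\it pair} is $(u,u')$ with $u\in Gv$ and $u'\in Ku$. Its difference $u'-u$ lies in one of these $\eta$ orbits. A {\it test function} is a function $k\mapsto\Phi(kv-v)$ on $K$, where $\Phi:V\to\mathbb C$ is $G$-invariant. Test functions form a space of dimension $\eta$ that contains the constants.

Let $1\ne A\le K$ be an abelian normal $r$-subgroup of $G$. Then $r\ne p$. Let $W$ be the character group of $A$, written additively. We identify its elements with complex characters by fixing an isomorphism between roots of unity. The characters occurring in $V$ form one $G$-orbit $\Omega$, which generates $W$. Let $\supp x\subseteq\Omega$ consist of those at which $x\in V$ has a nonzero component. Then
\begin{gather}
\supp(av-v)=\{\omega\in\supp v:\omega(a)\ne1\}\qquad(a\in A),\label{suppa}\\
\supp u\mathbin{\triangle}\supp u'\subseteq\supp(u'-u)\subseteq\supp u\cup\supp u'.\label{suppk}
\end{gather}
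The inclusions \eqref{suppk} persist if all supports are replaced by their images under a map.

Suppose $A$ is elementary abelian and $\omega,\omega'$ are linearly independent. At any $x\notin\langle\omega\rangle\cup\langle\omega'\rangle$, the indicator of $\{a:\omega(a)\ne1,\ \omega'(a)\ne1\}$ has Fourier coefficient
\begin{equation}\label{fourier}
r^{-2}\ \text{ if }x\in\langle\omega,\omega'\rangle,\qquad 0\ \text{ otherwise}.
\end{equation}

For the rest of this section $A\le K$ is minimal normal in $G$, so $W$ is irreducible. {\it Points} and {\it lines} are subspaces of $W$ of dimension $1$ and $2$. Let $\Sigma(x)$ be the set of points spanned by elements of $\supp x$, and let $U(x)$ be its span. Put $\Sigma=\Sigma(v)$, $U=U(v)$ and $t=\dim U$.

\begin{lemma}\label{lines}
{\rm(i)} $|\Sigma|\ge r^{t/\eta-1}$.

\smallskip\noin{\rm(ii)} Let $\mathcal X$ be a set of vectors of $W$, none lying in a conjugate of a point of $\Sigma$. Suppose each $x\in\mathcal X$ lies on a line $L_x$ spanned by two points of $\Sigma$. Then the conjugates of at most $\eta$ of the lines $L_x$ cover $\mathcal X$.
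\end{lemma}
\begin{proof}
(i) The function $w(a)=|\Sigma(av-v)|$ on $A$ has spectrum of size at most $r|\Sigma|$. The product of the $w-w_i$, over its fewer than $\eta$ nonzero values $w_i$, is a nonzero multiple of the indicator of the annihilator of $U$. This has spectrum $U$, so $r^t\le(r|\Sigma|)^\eta$.

(ii) Choose $x_1,x_2,\dots$ in $\mathcal X$, each outside the conjugates of the earlier lines $L_{x_j}$. Let $\Phi_j(d)$ count the pairs of points of $\Sigma(d)$ that span a conjugate of $L_{x_j}$. By \eqref{suppa} and \eqref{fourier}, the Fourier coefficient of $\Phi_j(av-v)$ at $x_i$ is zero for $j<i$ and positive for $j=i$. So these test functions are independent.
\end{proof}

Fix the parameters
$$t_0=200\eta^2,\quad \ell=10t_0,\quad \tau=\ell^{-2},\quad \theta=\tau/t_0,\quad e=t/(10\eta).$$

\begin{lemma}\label{sparse}
There is $D=O(\log2\eta)$ with the following property. Let $N\trianglelefteq G$ with $\dl(N^W)\ge D$, and let $M$ be an $N$-submodule of $W$. Then $M=0$ or $\dim M\ge1/\theta$. For $u\in Gv$, each coset of $M$ contains at most $|M|^\theta$ nonzero vectors that lie in points of $\Sigma(u)$.
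\end{lemma}
\begin{proof}
Choose $D$ so that $\nu\ge\nu_0+10^4\eta\theta^{-3}$. The first claim follows from Lemma \ref{cases}. For the second we may assume $u=v$ and $M\ne0$. Let $S$ be the set of vectors in question. They all have the same type.

In case (b), Lemma \ref{lines}(ii) shows that the nonzero differences in $S$ have at most $\eta(r+1)+1$ types. Lemma \ref{delsarte}(i) gives $|S|\le|M|^{4/\nu}$.

In case (a), let $z_0$ be the common weight of the elements of $S$, and put $b=\lceil4/\theta\rceil$. Divide the coordinates into $b$ classes, each containing at most $2n/b$ coordinates from every simple factor. Each element of $S$ has at least $z_0/b$ nonzero components in some class. So there are a class and a subset $S'\subseteq S$ with $|S'|\ge|S|/(b|M|^{2/b})$ whose elements agree on that class and have at least $z_0/b$ nonzero components there.

For a line $L$, let $z(L)$ count the coordinates that do not kill $L$. Distinct $\omega,\omega'\in S'$ span a line $L_x$ through $x=\omega-\omega'$, and
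$$z(x)+z_0/b\le z(L_x)\le2z_0.$$
Cut $(0,2z_0]$ into $4b$ intervals of length $z_0/2b$. Apply Lemma \ref{lines}(ii) to the differences $x$ whose weight lies in one given interval and is not $z_0$. On a covering line $L_x$, every point with weight in that interval is killed by at least $z_0/2b$ of the $z(L_x)$ coordinates. Different points use disjoint sets of coordinates, so there are at most $4b$ such points.

Hence the nonzero differences in $S'$ have at most $16b^2\eta+1$ weights. By Lemma \ref{delsarte}(i),
$$|S|\le|M|^{2/b+(16b^2\eta+2)/\nu}\le|M|^\theta.\qedhere$$
\end{proof}

\begin{definition}
A normal subgroup $N$ of $G$ is {\bf large} if $N\le K$ and $\dl(N^W)\ge D$. A pair $(u_1,u_2)$ is {\bf good} if:

\smallskip\noin(i) for $t<t_0$: $U(u_1)\cap U(u_2)=0$;

\smallskip\noin(ii) for $t\ge t_0$: for every subspace $Z$ and $\{i,j\}=\{1,2\}$, at most $r^{\dim Z+e}$ points of $\Sigma(u_i)$ lie in $U(u_j)+Z$.
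\end{definition}

\begin{lemma}\label{sampling}
Let $N$ be large.

\smallskip\noin{\rm(i)} For every $k\in K$ there is $n\in N$ such that $(v,nkv)$ is good.

\smallskip\noin{\rm(ii)} Let $w_1,\dots,w_\ell$ be functions on $N$ that are independent under the uniform measure. Choose $i$ and $n\in N$ uniformly, and then $n'\in N$ uniformly subject to $w_i(n')=w_i(n)$. Then $(nv,n'v)$ is good with probability at least $4/5$.
\end{lemma}
\begin{proof}
Let $M$ be an $N$-submodule with $\dim M\le t/\tau$, and let bars denote images in $W/M$. We claim that a pair $(u_1,u_2)$ is good if
\begin{equation}\label{crit}
\dim\bigl(\overline{U(u_1)}\cap\overline{U(u_2)}\bigr)\le t/t_0.
\end{equation}
If $t<t_0$, then $M=0$ by Lemma \ref{sparse} and the claim is clear. Otherwise $U(u_i)\cap(U(u_j)+Z)$ meets at most $r^{\dim Z+t/t_0}$ cosets of $M$. Each contributes at most $|M|^\theta\le r^{t/t_0}$ points, and $2t/t_0\le e$.

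Now take $M$ to maximize $\dim(U\cap M)-\tau\dim M$ among $N$-submodules. Then $\dim M\le t/\tau$. The function
$$h(Z)=\E_{n\in N}\dim(n\overline U\cap Z)-\tau\dim Z$$
on subspaces of $W/M$ is $N$-invariant, and $h\le0$ on submodules. Also $h(Z+Z')+h(Z\cap Z')\ge h(Z)+h(Z')$. As in the construction of Harder--Narasimhan filtrations, $h$ therefore has a largest maximizer, which must be a submodule. Hence
\begin{equation}\label{hull}
\E_{n\in N}\dim(n\overline U\cap Z)\le\tau\dim Z\quad\text{for all }Z.
\end{equation}
Part (i) follows from \eqref{crit} and \eqref{hull}, applied to $kU$ and $kM$ with $Z$ the image of $U$.

For (ii), given $n$, choose $n_1,\dots,n_\ell$ independently, with $n_i$ uniform subject to $w_i(n_i)=w_i(n)$. Unconditionally the $n_i$ are independent and uniform, because the $w_i(n)$ are independent. The subspaces $n\overline U\cap n_i\overline U$ together span dimension at most $t$, so
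$$\sum_i\dim(n\overline U\cap n_i\overline U)\le t+\sum_i\dim\Bigl(n_i\overline U\cap\sum_{j<i}n_j\overline U\Bigr).$$
By \eqref{hull} the right side has mean at most $t+\tau t\ell^2/2=3t/2$. So for random $i$ the mean dimension is at most $t/(5t_0)$. Apply Markov's inequality and \eqref{crit}.
\end{proof}

Next we show that the difference of a good pair remembers a small amount of exact information about both vectors. Put $B=4^{10\eta}$.

\begin{proposition}\label{pieces}
There is a $G$-equivariant map assigning to each $u\in Gv$ a nonempty set $\psi(u)$ of at most $2B$ subspaces of $W$, with the following property. For a good pair $(u_1,u_2)$, the sets $\psi(u_1)$ and $\psi(u_2)$ are disjoint, and their union is an equivariant function of $d=u_2-u_1$.
\end{proposition}
\begin{proof}
If $t<t_0$, let $\psi(u)$ consist of the spans of the connected components of the matroid $\Sigma(u)$. For a good pair, $\Sigma(d)$ is the direct sum of $\Sigma(u_1)$ and $\Sigma(u_2)$, so this works.

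Assume $t\ge t_0$. Let $j$ be largest such that some $S\subseteq\Sigma$ has $|S|\ge4^{-j}|\Sigma|$ and $\dim\langle S\rangle\le t-je$, and fix such an $S$. Then $j\le10\eta$ and $|S|\ge|\Sigma|/B$. Put
$$\lambda=r^{2e},\qquad\sigma_1=8\lambda B(t+1).$$
Lemma \ref{lines}(i) gives $|\Sigma|/\lambda\ge2^{8e-1}$. Since $t\ge200\eta^2$, it follows that $\sigma_1\le|S|/(12Bt)$.

Call the conjugates of $S$ {\it copies}, and join two copies if they share more than $|S|/4B$ points. Let $\cC_\sigma(x)$ be the graph induced on the copies with at most $\sigma$ points outside $\Sigma(x)$. For $u\in Gv$, the graph $\cC_{\sigma_1}(u)$ has no $2B$ pairwise nonadjacent vertices. Indeed, they would cover more than $\frac32B|S|-\frac12B|S|\ge|\Sigma|$ points of $\Sigma(u)$.

The {\it core} of a copy is the intersection of all subspaces that miss at most $\sigma_1$ of its points. It misses at most $t\sigma_1$ of them. For a vertex of $\cC_{\sigma_1}(u)$, the core lies in $U(u)$ and contains more than $\lambda$ points of $\Sigma(u)$. The {\it span} of a component is the sum of the cores of its vertices.

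Let $\sigma$ increase from $0$ to $\sigma_1$ in steps of $2\lambda$. Mark one vertex in each component of $\cC_0(v)$, and in each later component of $\cC_\sigma(v)$ that has no vertex from the previous stage. Marked vertices are pairwise nonadjacent, so there are fewer than $2B$. Every component contains one, and the span of the component containing a given one increases at most $t$ times. So fewer than $2B(t+1)$ steps create a component or enlarge a span. Choose $\sigma$ so that the two steps from $\sigma$ to $\sigma+4\lambda\le\sigma_1$ do neither. Let $\psi(u)$ be the set of spans of the components of $\cC_{\sigma+2\lambda}(u)$.

Let $(u_1,u_2)$ be good, and write $\Sigma_i=\Sigma(u_i)$. At most $\lambda$ points of $\Sigma_2$ lie in $U(u_1)$. Hence $\psi(u_1)\cap\psi(u_2)=\emptyset$. Also, a vertex of $\cC_{\sigma_1}(u_1)$ and one of $\cC_{\sigma_1}(u_2)$ share at most $\lambda+2\sigma_1\le|S|/4B$ points, so they are neither equal nor adjacent.

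Suppose half the points of a copy $S'$ lie in $\Sigma_1\cup\Sigma_2$, and say a quarter lie in $\Sigma_1$. By maximality of $j$, we have $S'\subseteq U(u_1)+Z$ for some $Z$ with $\dim Z<e$. So $|S'\cap\Sigma_2|\le\lambda$. Together with \eqref{suppk} this gives, for $\sigma'=\sigma$ and $\sigma'=\sigma+2\lambda$,
$$\cC_{\sigma'}(u_1)\cup\cC_{\sigma'}(u_2)\subseteq\cC_{\sigma'+\lambda}(d)\subseteq\cC_{\sigma'+2\lambda}(u_1)\cup\cC_{\sigma'+2\lambda}(u_2).$$

Consider a component of $\cC_{\sigma+3\lambda}(d)$ that meets $\cC_{\sigma+\lambda}(d)$. For $i=1$ or $2$, it contains a component of $\cC_{\sigma+2\lambda}(u_i)$ and lies in a component of $\cC_{\sigma+4\lambda}(u_i)$. These have the same span. Conversely, every component of $\cC_{\sigma+2\lambda}(u_i)$ meets $\cC_\sigma(u_i)$, and so arises in this way. The spans of these components of $\cC_{\sigma+3\lambda}(d)$ thus form the set $\psi(u_1)\cup\psi(u_2)$.
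\end{proof}

We come to the principal result of the section.

\begin{theorem}\label{minimal}
If $A$ is a minimal normal subgroup of $G$, then $\dl(K^A)=O(\eta)$.
\end{theorem}
\begin{proof}
If $A\not\le K$, then $[A,K]=1$. So assume $A\le K$, and assume that $K$ is large. Fix $P\in\psi(v)$, and let $\Pi$ be its $G$-orbit.

Let $K_0$ be the kernel of $K$ on $\Pi$. Given $K_i\ne K$, choose a chief factor $\overline L_i=L_i/K_i$ of $G$ with $L_i\le K$, and let $K_{i+1}$ be the kernel of $K$ on the set of $L_i$-orbits in $\Pi$. Let $\Pi_i$ be the set of $K_i$-orbits. Each $\overline L_i$-orbit $\Delta\subseteq\Pi_i$ is an affine space over a nonzero quotient $W_\Delta$ of $\overline L_i$, and $W_\Delta$ is a $K_{i+1}$-module. Elements of $K_{i+1}$ that centralize $\overline L_i$ act on each $\Delta$ by translations. Hence
$$\dl(K_{i+1}/K_i)\le1+\delta_i,\qquad\delta_i=\dl\bigl(K_{i+1}^{\overline L_i}\bigr).$$

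The group $K_0$ is not large, for otherwise Lemma \ref{sampling}(i) would give a good pair sharing $P$. Let $N=K_j$ be the first large term. Then $\dl(K_{j-1}^W)<D$. It remains to bound $\delta_{j-1}$ and $\dl(K/N)$.

\medskip
{\it Step 1: $\delta_{j-1}=O(\eta)$.} Apply \S1 to $N$ acting on $\overline L_{j-1}$; we may assume $\nu\ge\nu_0$. Two members of $\Pi$ whose images in $\Pi_{j-1}$ lie in one affine space have a difference, and its type is a $G$-invariant of the two. Let $\cT$ be the set of types that arise so from $\psi(u_1)\cup\psi(u_2)$, over all good pairs. By Proposition \ref{pieces}, $|\cT|\le\eta(4B)^2$.

Let $\Delta$ contain the image of $P$, and identify $\Delta$ with $W_\Delta$. For uniform $g\in N$, the image $x(g)$ of $gP$ is uniform in $\Delta$. If $\eps_1,\dots,\eps_\ell\in\Lambda$ are orthogonal idempotents, the functions $w_i=\eps_ix$ are independent. Lemma \ref{sampling}(ii) then gives, for uniform $i$ and uniform $y\in W_\Delta$,
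\begin{equation}\label{often}
{\rm Prob}\bigl((1-\eps_i)y\text{ has type in }\cT\bigr)\ge4/5.
\end{equation}

In case (b), suppose $\nu\ge|\cT|+4\ell$. Choose at random $\ell$ orthogonal idempotents of $\Lambda_1$ with the same relative rank in $[3/\nu,4/\nu]$. By Lemma \ref{random}, for some choice none of their extensions to $\Lambda$ kills a vector of nonzero type in $\cT$. Since $(1-\eps_i)y\ne0$ with probability at least $1/2$, this contradicts \eqref{often}.

In case (a), take a simple factor that acts nontrivially on $W_\Delta$. Choose $\ell$ disjoint lists of $m=\lfloor n/\ell\rfloor$ of its coordinates; we may assume $m\ge1$. Let $\eps_{i,l}$ be the sum of the first $l$ coordinates in list $i$. As $l$ decreases from $m$ to $1$, the weight of $(1-\eps_{i,l})y$ performs a random walk with independent steps $0$ or $1$. Each step is $1$ with probability at least $1/2$, so the expected number of visits to any value is at most $2$. Summing \eqref{often} over $l$ gives $4m/5\le2|\cT|$.

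In both cases $\nu=2^{O(\eta)}$, as required.

\medskip
{\it Step 2: $\dl(K/N)=O(\eta)$.} Let $\phi_i$ be the function on $\Pi_i$ that counts the members of $\psi(v)$ in each orbit. By Lemma \ref{sampling}(i) and Proposition \ref{pieces}, the functions $\phi_j+k\phi_j$, $k\in K$, lie in at most $\eta$ orbits of $G$.

Fix $i\ge j$. For a character $\chi$ of $\overline L_i$, let $\phi^\chi$ be the $\chi$-component of a function $\phi$ on $\Pi_i$. Let $\eta_i$ be the number of orbits $\mathcal O$ of $G\times\{\pm1\}$ that contain a nontrivial $\chi$ with $\phi_i^\chi\ne0$. For each of them, the function
$$k\longmapsto\sum_{\chi\in\mathcal O}\bigl(\|(\phi_i+k\phi_i)^\chi\|^2-4\|\phi_i^\chi\|^2\bigr)$$
depends only on the orbit of $\phi_j+k\phi_j$. It vanishes on $K_i$, and on $L_i$ it equals
$$\sum_{\chi\in\mathcal O}\|\phi_i^\chi\|^2\bigl(\chi(k)+\overline{\chi(k)}-2\bigr).$$
So all these functions are independent, and $\sum_{i\ge j}\eta_i\le\eta$.

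Start from a $K$-orbit that meets $\psi(v)$ and descend through the $\Pi_i$. At each step move to a suborbit containing the least positive number of members of $\psi(v)$. Let $\Delta_i\subseteq\Pi_i$ be the affine space from which we choose at level $i$, and let $m_i$ be the size of the support of $\phi_i$ in it. Then $\prod m_i\le2B$.

If $\eta_i=0$, then $\phi_i$ is constant on $\Delta_i$ and $m_i\ge2$. So always $\eta_i+\log m_i\ge1$. Apply \S1 to $K_{i+1}$ acting on the dual of $\overline L_i$. If $\nu\ge\nu_0$ and $\eta_i\le\nu/4$, Lemma \ref{delsarte}(ii) gives $m_i\ge|W_{\Delta_i}|^{1/2}\ge\nu$. Hence $1+\delta_i=O(\eta_i+\log m_i)$ in every case. Summing over $i\ge j$ completes the proof.
\end{proof}

\section{Abelian normal subgroups and normal subgroups of class two}
We keep $G,V,K,v,\eta$, and the notation $W,\Omega,\supp$ for an abelian normal subgroup $A$. Replacing $K$ by a smaller normal subgroup of $G$ does not increase $\eta$.

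\begin{proposition}\label{elementary}
Suppose that $K$ centralizes every minimal normal subgroup of $G$. If $A\le K$ is an elementary abelian normal subgroup of $G$, then $\dl(K^A)=O(\eta)$.
\end{proposition}
\begin{proof}
Take a $G$-composition series $0=W_0<\dots<W_h=W$, and put $K_j=C_K(W/W_j)$. Irreducible quotients of $W$ are dual to minimal normal subgroups, so $K_{h-1}=K$. No element of $\Omega$ lies in $W_{h-1}$.

For $j<h$, let $a_j$ be the number of $G\times\F_r^\times$-orbits in $W_j\setminus W_{j-1}$ that contain a difference of two elements of $\supp v$. For such an orbit, count the pairs in $\supp d$ with difference in it. By \eqref{fourier}, the resulting test function, restricted to $A$, has a spectrum that meets $W_{h-1}\setminus\{0\}$ in a nonempty subset of that orbit. Hence $\sum a_j\le\eta$.

Let $b_j$ be the dimension of the space of restrictions to $K_j$ of test functions that vanish on $K_{j-1}$. Then $\sum b_j\le\eta$. It suffices to show $\dl(K_j/K_{j-1})=O(a_j+b_j)$ whenever $K_j\ne K_{j-1}$.

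Put $M=W_j/W_{j-1}$ and $T=C_{K_j}(M)/K_{j-1}$. The map $k\mapsto k-1$ embeds $T$ in $\Hom(W/W_j,M)$, so $\dl(K_j/K_{j-1})\le1+\dl(K_j^M)$.

We claim $T\ne1$. Otherwise a minimal normal subgroup $Q$ of $G/K_{j-1}$ inside $K_j/K_{j-1}$ is faithful on $M$, hence of order prime to $r$. Then $W/W_{j-1}$ is the direct sum of $M$ and the fixed space of $Q$. So $M$ is a quotient of $W$ and $K$ centralizes it, a contradiction.

Project all supports to $W/W_{j-1}$, and call the $T$-orbits on the image of $\Omega$ {\it blocks}. A block $\Delta$ is a coset of a nonzero $K_j$-submodule $M_\Delta\le M$. An element $k\in T$ translates it by a vector $w_\Delta(k)$, and $w_\Delta:T\to M_\Delta$ is a surjective $K_j$-homomorphism. Let $S_\Delta$ be the projected support of $v$ in $\Delta$. We consider only blocks with $S_\Delta\ne\emptyset$. Nonzero differences within the sets $S_\Delta$ lie in at most $a_j$ orbits of $G\times\F_r^\times$.

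If $a_j=0$, count the blocks that contain two points of the projected support of $d$. By \eqref{suppk} this test function vanishes on $K_{j-1}$ but not on $K_j$. So $a_j+b_j\ge1$ always.

Apply \S1 to $K_j$ acting on $M$. We may assume $\nu\ge\nu_0$ and $a_j\le s$. Lemma \ref{delsarte}(i) gives $|S_\Delta|\le|M_\Delta|^{\rho_0}$. At least $s-a_j$ shells $Y_i$ contain no difference within any $S_\Delta$. For these $i$, let $\Psi_i(d)$ count the blocks containing two points of the projected support of $d$ with difference in $Y_i$, divided by the number of blocks with $S_\Delta\ne\emptyset$. The corresponding test function vanishes on $K_{j-1}$.

Fix $\eps\in\mathcal E_i$, and let $k$ be uniform in $\eps T$. Then $w_\Delta(k)$ is uniform in $\eps M_\Delta$. By \eqref{sizes}, the probability that it lies in $S_\Delta-S_\Delta+X_{i-1}$ is at most
$$|M_\Delta|^{2\rho_0+3\rho_{i-1}-50\rho_{i-1}}\le2^{-\nu}.$$
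Outside this event, the projected support of $kv-v$ in $\Delta$ is the disjoint union of $S_\Delta$ and $S_\Delta+w_\Delta(k)$. So $\Delta$ is counted by $\Psi_i$, and by no $\Psi_l$ with $l<i$. By $(*)$, the matrix of the means of the $\Psi_l$ under these distributions is nonsingular. Thus $b_j\ge s-a_j$, and $\dl(K_j^M)=O(s)=O(a_j+b_j)$.
\end{proof}

\begin{proposition}\label{exponent}
Let $A\le K$ be an abelian normal $r$-subgroup of $G$ whose elements of order $r$ are centralized by $K$. Then $\dl(K^A)=O(\eta)$.
\end{proposition}
\begin{proof}
Write $A$ additively, and let $r^h$ be its exponent. Every $\omega\in\Omega$ has order $r^h$. Let $K_j$ be the kernel of $K$ on the set of subgroups $\langle r^{h-j}\omega\rangle$, $\omega\in\Omega$, so that $K_0=K$.

The group $K_j'$ centralizes $r^{h-j}A$. For $j<h$ it therefore moves each element of $r^{h-j-1}A$ by an element killed by $r$. By hypothesis $K_j''$ then centralizes $r^{h-j-1}A$, so $K_j''\le K_{j+1}$. Since $K_h'$ centralizes $A$, it is enough to show that $K_j\ne K_{j+1}$ for at most $2\eta+1$ values of $j$.

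Say that $\omega,\omega'\in\Omega$ have {\it level} $i$ if $|\langle\omega\rangle\cap\langle\omega'\rangle|=r^i$. Let $\Phi_i(d)$ count the pairs of level $i$ in $\supp d$. By \eqref{suppa}, the mean of $\Phi_i(av-v)$ over $a\in r^{h-j}A$ is
$$\Phi_i(v)\bigl(1-2r^{-j}+r^{-2j+\min(i,j)}\bigr).$$
The brackets for $i<i'$ agree for $j\le i$ and differ at $j=i+1$. So the differences between consecutive occurring levels are independent, and at most $\eta+1$ levels occur in $\supp v$.

Suppose level $j$ does not occur in $\supp v$ and $K_j\ne K_{j+1}$. Then $\Phi_j(kv-v)=0$ for $k\in K_{j+1}$. By normality, some $k\in K_j$ and $\omega\in\supp v$ are such that $\omega,k\omega$ have level $j$. Both lie in $\supp v\mathbin{\triangle}\supp kv$, so $\Phi_j(kv-v)\ne0$. These test functions are independent, so there are at most $\eta$ such $j$.
\end{proof}

\begin{proposition}\label{classtwo}
Suppose that every abelian normal subgroup of $G$ contained in $K$ lies in $Z=Z(K)$. If $R_1/Z$ is a chief factor of $G$ with $R_1\le K$, then $\dl(K^{R_1/Z})=O(\eta)$.
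\end{proposition}
\begin{proof}
Let $R_1/Z$ be an $r$-group. Apply \S1 to $K$ acting on it; we may assume $\nu\ge\nu_0$. The group $R_1$ is nonabelian, and $R_1'\le Z$ has exponent $r$. So $x\mapsto x^r$ for odd $r$, and $x\mapsto x^4$ for $r=2$, is a $K$-invariant homomorphism $R_1\to Z$. It is trivial on $R=[R_1,K]$. Put $R_0=R\cap Z$. Then $\overline R=R/R_0\cong R_1/Z$ and $Z(R)=R_0$.

Let $V_\omega$ run over the homogeneous components of $V$ under $R$. Let $Z_\omega\le R$ consist of the elements acting on $V_\omega$ as scalars. As $R'\le Z$, commutation gives $E_\omega=R/Z_\omega$ a nondegenerate $K$-invariant symplectic form. All $E_\omega$ have the same order $q>1$.

The groups $Z_\omega$ and $R_0$ give the same scalars on $V_\omega$. This is clear unless $r=2$ and $R_0$ acts by $\pm1$. In that case the scalar $x^2$ defines a $K$-invariant character of $Z_\omega/R_0$. It is trivial, since $\overline R$ has no trivial $K$-constituent.

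The module $\overline R$ embeds in the sum of its self-dual quotients $E_\omega$. So $g\mapsto g^{-1}$ induces an anti-automorphism $*$ of $\Lambda$. In this proof we define $X_i$ and $Y_i$ using $\eps M+\eps^*M$ in place of $\eps M$. Shells still depend only on types, and \eqref{sizes} still holds for $M=E_\omega$. Fix $\eps\in\mathcal E_i$, and let $B_i\le R$ be the preimage of $\eps\overline R+\eps^*\overline R$. The form pairs $\eps E_\omega$ perfectly with $\eps^*E_\omega$. So every isotropic subspace of the image of $B_i$ in $E_\omega$ has index at least $q^{\rho_i/4}$ in that image.

A nonzero $y\in E_\omega$ has $r$ eigenprojections on $V_\omega$, which $R$ permutes by conjugation. Let $P$ be one of them, with $Pv\ne0$. We claim that
\begin{equation}\label{rare}
\mathop{\rm Prob}_{x\in B_i}(Pxv=Pv)\le rq^{-\rho_i/4},\qquad\mathop{\rm Prob}_{x\in R}(Pxv=Pv)\le rq^{-1/2}.
\end{equation}
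Indeed, fix one of the $r$ possible values $P'$ of $x^{-1}Px$. The solutions of $xP'v=Pv$ lie in one coset of the stabilizer of a nonzero vector of $V_\omega$. The image of such a stabilizer in $E_\omega$ is isotropic.

Let $\mathcal B$ be the set of $\omega$ at which $v$ has a nonzero component. Let $\beta_i$ be the proportion of $\omega\in\mathcal B$ for which some $y\in Y_i(E_\omega)$ has an eigenprojection killing $v$. We bound separately the number of $i$ with $\beta_i\ge q^{-1/10}$ and the number with $\beta_i<q^{-1/10}$.

For $x\in R$, let $\Phi_i(x)$ be the mean over $\omega\in\mathcal B$ of the number of $(y,P)$ with $y\in Y_i(E_\omega)$ and $P(xv-v)=0$. Let $\Psi_i(x)$ be the proportion of $\omega\in\mathcal B$ having at least one such $(y,P)$. Components outside $\mathcal B$ would only add constants. So $\Phi_i$ and $\Psi_i$ are restrictions of test functions.

Let $m_{il}$ be the sum of the Fourier coefficients of $\Phi_i$ at the characters of $\overline R$ in the $l$-th shell. The form embeds each $E_\omega$ in this character group, preserving shells. Fix $\omega$ and $y\in Y_i(E_\omega)$. The eigenprojections of $y$ that kill $v$ form a proper subset $T$ of $\mathbb Z/r$. They contribute the function $|T\cap(T+\langle x,y\rangle)|$. Its Fourier coefficients lie at the multiples of $y$, and those at nonzero multiples add up to $|T|(1-|T|/r)$. This is at least $1/2$ if $T\ne\emptyset$.

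By \eqref{rare}, all the other terms for this $\omega$ add up to a nonnegative function of mean at most $r^2|X_s|q^{-1/2}$. Since $Z_\omega$ and $R_0$ give the same scalars, its Fourier coefficients on $\overline R$ vanish outside $E_\omega$. It therefore changes $m_{il}$ by at most $r^2|X_s|^2q^{-1/2}\le q^{-1/3}$. Thus
$$m_{ii}\ge\beta_i/2-q^{-1/3},\qquad|m_{il}|\le q^{-1/3}\quad(l\ne i).$$
On the indices with $\beta_i\ge q^{-1/10}$ this matrix is strictly diagonally dominant. So there are at most $\eta$ of them.

Now consider the remaining indices, and let $x$ be uniform in $B_i$. With probability at least $1/4$, $x^r$ is trivial on a given $V_\omega$; for $r=2$ this is the least density of zeros of a quadratic form over $\F_2$. With probability at least $1-2^{-\nu}$, the image of $x$ lies in $Y_i(E_\omega)$. When both hold, the projection onto the fixed space of $x$ kills $xv-v$. So $\Psi_i$ has mean at least $1/5$. For $l<i$, \eqref{rare} bounds the mean of $\Psi_l$ by
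$$\beta_l+r^2q^{3\rho_l-\rho_i/4}\le2^{1-\nu}.$$
By $(*)$ there are at most $\eta$ remaining indices. Hence $s\le2\eta$.
\end{proof}

Combining the four bounds gives:

\begin{theorem}\label{linear}
Let $G$ be solvable, $V$ a faithful irreducible $\overline\F_pG$-module, $K\trianglelefteq G$ and $0\ne v\in V$. If $\{kv-v:k\in K\}$ meets $\eta$ orbits of $G$, then $\dl(K)=O(\eta)$.
\end{theorem}
\begin{proof}
We replace $K$ three times by a smaller normal subgroup of $G$. First take the centralizer in $K$ of all minimal normal subgroups of $G$. Next take the centralizer in the new $K$ of all elementary abelian normal subgroups of $G$ that it contains. Then do the same for all abelian normal subgroups. By Theorem \ref{minimal} and Propositions \ref{elementary} and \ref{exponent}, each of the three quotients has derived length $O(\eta)$. So we may assume the hypothesis of Proposition \ref{classtwo}.

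Let $Z=Z(K)$, and let $S/Z$ be the product of the minimal normal subgroups of $G/Z$ inside $K/Z$. Then $Z(S)=Z$. Also $C_K(S)=Z$, since otherwise $C_K(S)/Z$ would contain one of those minimal normal subgroups. Hence $C_K(S/Z)/Z$ embeds in $\Hom(S/Z,Z)$, and $C_K(S/Z)$ is metabelian. By Proposition \ref{classtwo}, $K/C_K(S/Z)$ has derived length $O(\eta)$.
\end{proof}

\section{Products of conjugacy classes}
We now pass from vectors to classes along a chief series, as Adan-Bante does in \cite{ab2}. Write $[k,a]=kak^{-1}a^{-1}$.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that, for every solvable group $G$, every normal subgroup $K$ and every class $\fC=a^G$,
$$\dl(K/C_K(\fC))\le c\,\eta(\{[k,a]:k\in K\}).$$
In particular $\dl(G/C_G(\fC))\le c\,\eta(\fC\fC^{-1})$.
\end{theorem}
\begin{proof}
Take a chief series $1=N_0<\dots<N_h=G$. Let $K_i\trianglelefteq G$ consist of the elements of $K$ that centralize $\fC$ modulo $N_i$. Let $\eta_i$ be the number of classes in $N_i\setminus N_{i-1}$ that contain some $[k,a]$ with $k\in K$. It suffices to prove $\dl(K_i/K_{i-1})=O(\eta_i)$.

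Work modulo $N_{i-1}$, and write the irreducible $G$-module $M=N_i/N_{i-1}$ additively. The map $f:K_i\to M$, $f(k)=[k,a]$, satisfies $f(kl)=f(k)+kf(l)$. Its nonzero values lie in at most $\eta_i$ orbits. A normal subgroup of $G$ inside $K_i$ on which $f$ vanishes lies in $K_{i-1}$. So we may assume $f\ne0$, and then $\eta_i\ge1$.

On $C=C_{K_i}(M)$ the map $f$ is a homomorphism, so $C'\le K_{i-1}$. It remains to bound $\dl(K_i/C)$, and we may assume $K_i\ne C$. We claim that some $0\ne v\in M$ satisfies $kv-v\in f(K_i)$ for all $k\in K_i$.

The subgroup $f(C)$ is a $K_i$-submodule, because $f(kxk^{-1})=kf(x)$ for $x\in C$. If it is nonzero, any nonzero $v\in f(C)$ will do. If it is zero, $f$ is a cocycle of $K_i/C$. A minimal normal subgroup of $G/C$ inside $K_i/C$ has order prime to $|M|$ and no nonzero fixed vector in $M$. Hence $H^1(K_i/C,M)=0$, and $f(k)=kv-v$ for some $v\ne0$. This proves the claim.

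Let $p$ be the characteristic of $M$. Then $M\otimes\overline\F_p$ is a direct sum of Galois conjugate irreducible modules, each with the same kernel as $M$. Project $v$ to a summand in which its component is nonzero. The projected differences lie in at most $\eta_i+1$ orbits. Theorem \ref{linear} gives $\dl(K_i/C)=O(\eta_i)$.

The last assertion follows because $[g,a]\in\fC\fC^{-1}$ for all $g\in G$.
\end{proof}

The first part of the following extends \cite[Cor.\ C]{ab2} from supersolvable to solvable groups.

\begin{coro}
Let $G$ be solvable.

\smallskip\noin(i) If $\fC,\mathfrak D$ are classes and $\fC\mathfrak D$ meets $Z(G)$, then $\dl(G/C_G(\fC))\le c\,\eta(\fC\mathfrak D)$.

\smallskip\noin(ii) If $\eta(\fC\fC^{-1})\le m$ for every class $\fC$, then $\dl(G)\le cm+1$.
\end{coro}
\begin{proof}
In (i), $\mathfrak D=\fC^{-1}z$ with $z$ central, so $\eta(\fC\mathfrak D)=\eta(\fC\fC^{-1})$. In (ii), the groups $C_G(\fC)$ intersect in $Z(G)$.
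\end{proof}

\begin{example}\label{sharp}
Let $G$ be the automorphism group of the binary rooted tree of depth $h+1$. Let $\fC$ be the class of the $2^h$ commuting involutions that exchange two sibling leaves. The class of a product of two of them is determined by the distance between the corresponding vertices of depth $h$. So $\eta(\fC\fC^{-1})=h+1$. The group $G/C_G(\fC)$ is the iterated wreath product of $h$ groups of order $2$, and has derived length $h$. Thus no sublinear bound is possible in Theorem \ref{main}.
\end{example}

\end{document}
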